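# Aggregation of BSDE value processes without a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possamaï, Rodrigues and Saplaouras constructed a càdlàg aggregator for the value processes of non-dominated control problems whose criterion is a semimartingale BSDE with jumps. Beyond the conditions used to define the problem, they assume four structural conditions on the generator and a maximal integrability condition. The structural conditions force the generator to be affine in the jump variable. We remove all five conditions. The aggregator exists, represents the value at every stopping time, is a nonlinear supermartingale, and has a nonlinear Doob–Meyer decomposition, even when comparison fails. It satisfies a weak $L^2$ maximal inequality, which cannot be improved to a strong one. The main tool is an aggregation theorem that needs only uniform integrability of the terminal value and the drifts.

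## 1. Setting and known results

### 1.1. The problem

We use the framework of [PRS]. Let $\Omega$ be the space of càdlàg paths $[0,\infty)\to\mathbb R^d$ starting at $0$. It carries the canonical process $X$, its jump measure $\mu$, and the raw filtration $\mathbb F$, with $\mathcal F=\mathcal F_\infty$. Fix a predictable, right-continuous, non-decreasing process $C$ with $C_0=0$. Integrals $\int_\sigma^\tau$ are over $(\sigma,\tau]\cap(0,\infty)$. We set $0\cdot\infty=0$ and $P|_G=P(\,\cdot\cap G)$.

For each $(s,\omega)$ we are given a set $\mathfrak P(s,\omega)=\mathfrak P(s,\omega_{\cdot\wedge s})$ of semimartingale laws, with characteristics absolutely continuous with respect to the shifted clock $C$. Put $\mathfrak P=\mathfrak P(0,\cdot)\neq\emptyset$. Write $\omega\otimes_s\omega'$ for concatenation and $P^{t,\omega}$ for the shifted conditional law.

**(A)** ([PRS, Assumption 2.8].) For $s\le t$ and $P\in\mathfrak P(s,\bar\omega)$:

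- the graph of $\mathfrak P(s,\cdot)$ is analytic;
- $P^{t-s,\omega}\in\mathfrak P(t,\bar\omega\otimes_s\omega)$ for $P$-a.e. $\omega$;
- if $\nu$ is an $\mathcal F_{t-s}$-measurable kernel with $\nu(\omega)\in\mathfrak P(t,\bar\omega\otimes_s\omega)$ for $P$-a.e. $\omega$, then the pasted law $P\otimes_{t-s}\nu$ lies in $\mathfrak P(s,\bar\omega)$.

For $P\in\mathfrak P$, let $(\mathsf b^P,\mathsf a,\mathsf k^P)$ be the differential characteristics of $X$. Let $X^{c,P}$ be its continuous martingale part and $\tilde\mu^P$ its compensated jump measure. Write $\|\cdot\|_t$ and $(\cdot,\cdot)_t$ for the seminorm and bilinear form, determined by $(\mathsf k^P_t,\Delta C_t)$, for which $d\langle U*\tilde\mu^P\rangle_t=\|U_t\|_t^2\,dC_t$. Every square-integrable martingale null at $0$ has a unique decomposition
$$M=Z\cdot X^{c,P}+U*\tilde\mu^P+N,\tag{1}$$
with $N$ orthogonal to $X^{c,P}$ and to $\mu$. Under a fixed $P$ we pass freely between $\mathbb F_+$ and its usual augmentation [PRS, Appendix A].

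**(B)** ([PRS, Assumption 2.11].) The horizon $T\le\infty$ is an $\mathbb F$-stopping time and $\xi$ is $\mathcal F_T$-measurable. The generator
$$f^P_t(y,\bar y,z,u)=f(t,\omega,y,\bar y,z,u,\mathsf b^P_t,\mathsf a_t,\mathsf k_t^P)$$
is progressive and measurable in the law, in the sense of [PRS, Assumption 2.11(iii)]. Writing $\delta$ for differences, it satisfies
$$|\delta f|^2\le r|\delta y|^2+\bar r|\delta\bar y|^2+\theta^X\,\delta z^\top\mathsf a\,\delta z+\theta^\mu\|\delta u\|^2$$
with predictable coefficients. Put $\alpha^2=\max\{\sqrt r,\sqrt{\bar r},\theta^X,\theta^\mu\}>0$. The process $A=\int_0^{\cdot\wedge T}\alpha^2dC$ is finite at finite times, and $\Delta A\le\Phi<1$. There is $\beta>0$ with
$$\frac{4(1+\beta\Phi)}{\beta^2}+\frac1\beta+\max\Big\{1,\frac{1+\beta\Phi}{\beta}\Big\}\frac{1+(1+\sqrt{1+\beta\Phi})^2}{\beta}<1$$
such that, with the stochastic exponential $\Gamma=\mathcal E(\beta A)$,
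$$\kappa:=\sup_{P\in\mathfrak P}E^P[\Xi^P_0]<\infty,\qquad \Xi_s^P:=\Gamma_T\xi^2+\int_s^T\Gamma\,\frac{|f^P(0)|^2}{\alpha^2}\,dC .$$
The same finiteness holds for the data shifted by any $(s,\omega)$.

Throughout, $c$ denotes constants depending only on $(\beta,\Phi)$. For $M$ as in (1), put $g^P[y,M]=\alpha^{-2}f^P(y,y_-,Z,U)\mathbf 1_{(0,T]}$. The Lipschitz condition gives
$$\big|g^P[y,M]-g^P[y',M']\big|^2dA\le\big(|\delta y|^2+|\delta y_-|^2\big)dA+d\langle\delta M\rangle.\tag{2}$$
For an $\mathbb F_+$-stopping time $\tau\le T$, let $L^2_\tau(P)$ consist of the $\mathcal F_{\tau+}$-measurable $\zeta$ with $E^P[\Gamma_\tau\zeta^2]<\infty$.

We use two results from the BSDE literature. Both hold under (A) and (B) alone.

**(F1) Well-posedness and stability** ([PR, Theorem 3.7]; [PRS, Proposition D.2 and Corollary D.3]). For $\zeta\in L^2_\tau(P)$, the equation
$$y_t=\zeta+\int_t^\tau g^P[y,M]\,dA-(M_\tau-M_t),\qquad t\le\tau,$$
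has a unique solution satisfying
$$E^P\Big[\sup_{t\le\tau}\Gamma_ty_t^2+\int_0^\tau\Gamma(y^2+y_-^2)\,dA+\int_0^\tau\Gamma\, d\langle M\rangle\Big]<\infty.$$
Let $(\zeta,g)$ and $(\zeta',g')$ be two data satisfying the Lipschitz and integrability conditions of (B) under $P$. For stopping times $\sigma\le\tau$, their solutions satisfy
$$\begin{aligned}\Gamma_\sigma|\delta y_\sigma|^2&+E^P\Big[\int_\sigma^\tau\Gamma(|\delta y|^2+|\delta y_-|^2)\,dA+\int_\sigma^\tau\Gamma\,d\langle\delta M\rangle\,\Big|\,\mathcal F_{\sigma+}\Big]\\&\le c\,E^P\Big[\Gamma_\tau|\delta\zeta|^2+\int_\sigma^\tau\Gamma\,\big|(g-g')[y',M']\big|^2dA\,\Big|\,\mathcal F_{\sigma+}\Big].\end{aligned}\tag{3}$$

We denote the first component by $\mathcal Y^P(\tau,\zeta)$, extended constantly after $\tau$, and put $y^P=\mathcal Y^P(T,\xi)$. Uniqueness gives the flow property $y^P_\sigma=\mathcal Y^P_\sigma(\tau,y^P_\tau)$. It also gives uniqueness on $[\sigma,\tau]$, because a solution there can be extended to $[0,\tau]$.

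**(F2) The value function** ([PRS, Theorem 3.1]). Let $V_s(\omega)$ be the supremum over $\mathfrak P(s,\omega)$ of the expected initial value of the shifted BSDE. Then $V_s$ is measurable for the universal completion $\mathcal F_s^*$, and for every $P\in\mathfrak P$,
$$V_s=\operatorname*{ess\,sup}_{Q\in\mathfrak P_s(P)}E^Q[y^Q_s\mid\mathcal F_s]\qquad P\text{-a.s.}\tag{4}$$
Here $\mathfrak P_\tau(P)=\{Q\in\mathfrak P:Q=P\text{ on }\mathcal F_\tau\}$ for an $\mathbb F$-stopping time $\tau$.

Let $\mathcal G_t$ be generated by $\mathcal F_t^*$ and the $\mathfrak P$-polar sets. For a $\mathbb G_+$-stopping time $\tau$, put $\mathfrak P_{\tau+}(P)=\{Q\in\mathfrak P:Q=P\text{ on }\mathcal G_{\tau+}\}$. Let $\mathbb D$ be the nonnegative dyadic numbers, and set $V_\infty=\xi$.

### 1.2. The best previous result

Path regularisation of $V$ was carried out for $f=0$ in [NS], for continuous $X$ in [STZ, PTZ], and in Brownian–Poisson settings in [KPZ, DMZ]. For general semimartingales and clocks, the best result I know is [PRS, Theorem 3.5]. The second-order BSDE theory of [PRS2] is built on it.

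To state its hypotheses, consider the following monotonicity condition.

**(M)** For all $P\in\mathfrak P$, $\tau\le T$, and $y,Z,U,U'$ with the integrability in (F1), there is a predictable function $\rho$, vanishing after $\tau$, with $\|\rho\|\le\alpha$, $\Delta(\rho*\tilde\mu^P)\ge-1$, and
$$f^P(y,y_-,Z,U)-f^P(y,y_-,Z,U')\ge(\rho,U-U')\qquad P\otimes dC\text{-a.e. on }(0,\tau].\tag{5}$$

In addition to (A) and (B), that theorem assumes the following. The first four conditions form [PRS, Assumption 3.3].

- **(C1)** The generator can be linearised in $y$ with a coefficient that is progressive for the raw filtration.
- **(C2)** Under each $P$, the variable $\int_0^T\max\{\sqrt{\bar r},\theta^X,\theta^\mu\}\,dC$ is essentially bounded.
- **(C3)** Condition (M) holds for $\tau=T$, with $\|\rho\|^2\le\theta^\mu$ and $\Delta(\rho*\tilde\mu^P)>-1$.
- **(C4)** For each $P$, a single such $\rho$ works for all $(y,Z,U,U')$.
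- **(C5)** $\displaystyle\phi:=\sup_{P\in\mathfrak P}E^P\Big[\sup_{s\in\mathbb D}\operatorname*{ess\,sup}_{Q\in\mathfrak P_s(P)}E^Q[\Xi^Q_s\mid\mathcal F_s]\Big]<\infty$.

It concludes that the right limits of $V$ along $\mathbb D$ define a càdlàg process, that (7) below holds at deterministic times, and that (9) holds. If (C1)–(C3) also hold after every shift, it gives (10).

Condition (C3) implies (M): extend $y$ after $\tau$ by $y_\tau(\Gamma_\tau/\Gamma)^{1/2}$, and the integrands by zero.

Condition (C4) is very restrictive. Exchanging $U$ and $U'$ turns (5) into an equality, so **the generator must be affine in $u$**. This excludes even $f=\frac12|u(1)|$, the Hamiltonian for controlling a Poisson intensity in $[\frac12,\frac32]$.

## 2. The new result

**Theorem 1.** *Assume only (A) and (B). Let $P\in\mathfrak P$, and let $\sigma,\tau$ denote $\mathbb G_+$-stopping times.*

**(a) Regularity.** *There is a real, càdlàg, $\mathbb G_+$-adapted process $(Y_t)_{t\in[0,\infty]}$, independent of $P$, with $Y_t=\xi$ for $t\ge T$ and the following property. For every countable dense $D\subset[0,\infty)$, quasi-surely,*
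$$Y_t=\lim_{s\to t,\ s>t,\ s\in D}V_s\qquad\text{for all }t<\infty .$$
*The number $\mathcal U_a^b$ of upcrossings of $[a,b]$ by $V$ along $D$ satisfies*
$$P(\mathcal U_a^b\ge n)\le\frac{|a|+c\sqrt{\kappa n}}{n(b-a)}.\tag{6}$$
*Moreover, $V_t=Y_t$ $P$-a.s. for all but countably many $t$.*

**(b) Aggregation at all stopping times.** *We have*
$$Y_\tau=\operatorname*{ess\,sup}_{Q\in\mathfrak P_{\tau+}(P)}y^Q_\tau\qquad P\text{-a.s.},\tag{7}$$
*and $V_0=\sup_{Q\in\mathfrak P}E^Q[Y_0]$.*

**(c) Integrability.** *Put $V^*=\sup_{s\in\mathbb D\cup\{\infty\}}\Gamma_s^{1/2}|V_s|$. Then $\sup_t\Gamma_t^{1/2}|Y_t|\le V^*$ quasi-surely, and*
$$E^P[\Gamma_\tau Y_\tau^2]\le c\kappa,\qquad\sup_{\lambda>0}\lambda^2P(V^*>\lambda)\le c\kappa.\tag{8}$$
*If $\phi<\infty$, then also*
$$E^P[(V^*)^2]\le c\,\phi.\tag{9}$$

**(d) Supermartingale property.** *For $\sigma\le\tau\le T$,*
$$Y_\sigma\ge\mathcal Y^P_\sigma(\tau,Y_\tau)\qquad P\text{-a.s.}\tag{10}$$

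**(e) Doob–Meyer decomposition.** *There are a unique locally square-integrable $P$-martingale $M^P$ and a unique predictable, càdlàg, non-decreasing $K^P$, both null at $0$ and stopped at $T$, such that $P$-a.s.*
$$Y_t=Y_0-\int_0^t g^P[Y,M^P]\,dA+M^P_t-K^P_t,\qquad t<\infty.$$

**(f) Bellman equality.** *If (M) also holds, then for $\sigma\le\tau\le T$,*
$$Y_\sigma=\operatorname*{ess\,sup}_{Q\in\mathfrak P_{\sigma+}(P)}\mathcal Y^Q_\sigma(\tau,Y_\tau)\qquad P\text{-a.s.}$$

Thus all conclusions of [PRS, Theorem 3.5] hold without (C1)–(C4). Condition (C5) is needed only to make the right side of (9) finite. The identity for $V_0$ is that of [PRS, Corollary 3.7], where yet another integrability condition is assumed.

To my knowledge, earlier regularisation results for nonzero generators and earlier nonlinear Doob–Meyer theorems [Pe, BPT, DQS, PRS2] are all set where comparison holds. Parts (a)–(e) also cover time-inconsistent problems. The integrability asserted in (e) is local only.

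Section 7 shows that the weak bound in (8) cannot be made strong and that (f) fails without (M). It also shows that the jump integrand of $M^P$ cannot in general be chosen independently of $P$.

The idea of the proof is to estimate $V$ between two crossing times using a law that agrees with $P$ until the second time and is nearly optimal afterwards. Each crossing uses a different law, but all the laws share one clock. The total error over $n$ crossings is therefore $o(n)$. The use of finitely-valued stopping times to obtain path regularity comes from the theory of amarts [ES]. The use of upward directed families of controls is classical [EK].

## 3. An abstract aggregation theorem

In this section $\mathfrak P$ is any nonempty set of laws on $\Omega$. The objects $\mathbb G$, $\mathfrak P_\tau(P)$ and $\mathfrak P_{\tau+}(P)$ are defined from it as above.

Fix a countable dense $D\subset[0,\infty)$ and a real $\mathcal F$-measurable $\xi$. For each $P\in\mathfrak P$, let $y^P$ be a right-continuous $\mathbb F_+$-adapted process with $y^P_\infty=\xi$. Assume the following.

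**(H1) Switching.** If $t\in D$, $G\in\mathcal F_t$, and $P,Q\in\mathfrak P$ satisfy $P|_G=Q|_G$ on $\mathcal F_t$, then $Q|_G+P|_{G^c}\in\mathfrak P$.

**(H2) Locality.** If $\sigma$ is an $\mathbb F_+$-stopping time, $G\in\mathcal F_{\sigma+}$, and $P,Q\in\mathfrak P$ satisfy $P|_G=Q|_G$, then $y^P_\sigma=y^Q_\sigma$ a.s. on $G$.

**(H3) Uniform integrability.** There are a right-continuous, non-decreasing, $\mathbb F$-adapted process $B$ with values in $[0,1]$, and measurable processes $h^P$, such that
$$y^P_\sigma=E^P\Big[\xi+\int_\sigma^\infty h^P dB\,\Big|\,\mathcal F_{\sigma+}\Big]$$
for all $\mathbb F_+$-stopping times $\sigma$, and
$$\varepsilon(\lambda):=\sup_{P\in\mathfrak P}E^P\Big[(|\xi|-\lambda)^++\int_0^\infty(|h^P|-\lambda)^+dB\Big]\longrightarrow0\quad\text{as }\lambda\to\infty.$$

**(H4)** For $s\in D$ there is an $\mathcal F_s^*$-measurable $V_s$ satisfying (4) for all $P$. We put $V_\infty=\xi$.

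**Theorem 2.** *Under (H1)–(H4), for all $P\in\mathfrak P$, $a<b$, $n\ge1$ and $\lambda>0$,*
$$(b-a)\,E^P[\mathcal U_a^b\wedge n]\le E^P[(\xi-a)^-]+\lambda+n\,\varepsilon(\lambda).\tag{11}$$
*Quasi-surely, $V$ is bounded on $D$ and has right and left limits along $D$ everywhere. Its right limits define a càdlàg $\mathbb G_+$-adapted process $Y$, with $Y_\infty=\xi$.*

*For every $\mathbb G_+$-stopping time $\tau$ and every $P\in\mathfrak P$, formula (7) holds, and there are $P_m\in\mathfrak P_{\tau+}(P)$ with*
$$y^P_\tau\le y^{P_m}_\tau\uparrow Y_\tau\qquad P\text{-a.s.}\tag{12}$$

No equation for $y^P$ and no Lipschitz condition is assumed here.

**Proof.** Call an $\mathbb F$-stopping time *simple* if it takes finitely many values, all in $D\cup\{\infty\}$. For simple $\tau$, put $J^Q_\tau=E^Q[y^Q_\tau\mid\mathcal F_\tau]$. Fix $P\in\mathfrak P$.

*Step 1: the value at simple times.* Let $\tau$ be simple. We first show that
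$$Q_1,Q_2\in\mathfrak P_\tau(P),\quad G\in\mathcal F_\tau\quad\Longrightarrow\quad Q_1|_G+Q_2|_{G^c}\in\mathfrak P_\tau(P).\tag{13}$$
Start from $Q_2$. For each finite value $t$ of $\tau$ in turn, use (H1) to switch to $Q_1$ on $G\cap\{\tau=t\}$. This is allowed because these sets are disjoint and their $\mathcal F_t$-measurable subsets belong to $\mathcal F_\tau$. On $\{\tau=\infty\}$ the two laws already coincide. This proves (13).

Taking $G=\{J^{Q_1}_\tau>J^{Q_2}_\tau\}$ and using (H2), we see that $\{J^Q_\tau:Q\in\mathfrak P_\tau(P)\}$ is closed under pairwise maxima. We claim that its $P$-essential supremum is $V_\tau$.

For $Q\in\mathfrak P_\tau(P)$, formula (4) gives $J^Q_\tau\le V_\tau$ $Q$-a.s. Choose $\mathcal F_t$-measurable versions of the $V_t$ under $(P+Q)/2$. Both sides are then $\mathcal F_\tau$-measurable, so the inequality also holds $P$-a.s.

Conversely, let $t$ be a finite value of $\tau$ and let $Q\in\mathfrak P_t(P)$. By (H1), the law $Q'=Q|_{\{\tau=t\}}+P|_{\{\tau\ne t\}}$ belongs to $\mathfrak P_\tau(P)$. By (H2), $J^{Q'}_\tau=J^Q_t$ on $\{\tau=t\}$. On $\{\tau=\infty\}$ we have $J^P_\tau=\xi$. The claim now follows from (4).

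Hence there are $Q_m\in\mathfrak P_\tau(P)$ with
$$J^{Q_m}_\tau\uparrow V_\tau\qquad P\text{-a.s.}\tag{14}$$
By (H3) and Jensen's inequality, $E^P[(|J^{Q_m}_\tau|-2\lambda)^+]\le\varepsilon(\lambda)$. Fatou's lemma gives
$$E^P[(|V_\tau|-2\lambda)^+]\le\varepsilon(\lambda),\qquad\lambda\ge0.\tag{15}$$
So the variables $V_\tau$, for $\tau$ simple, are uniformly integrable. Note that $\varepsilon(0)\le2\lambda+\varepsilon(\lambda)$, so $\varepsilon(0)$ is finite.

*Step 2: the basic inequality.* Let $\tau$ be simple. Let $\sigma\le\tau$ be an $\mathbb F_+$-stopping time such that $B_\sigma$ is $\mathcal F_\tau$-measurable. For $Q\in\mathfrak P_\tau(P)$, condition (H3) and the bound $h\ge-\lambda-(|h|-\lambda)^+$ give
$$E^Q[y^Q_\sigma]=E^Q\Big[y^Q_\tau+\int_\sigma^\tau h^QdB\Big]\ge E^P[J^Q_\tau]-\lambda E^P[B_\tau-B_\sigma]-\varepsilon(\lambda).$$
By (14),
$$\sup_{Q\in\mathfrak P_\tau(P)}E^Q[y^Q_\sigma]\ge E^P[V_\tau]-\lambda E^P[B_\tau-B_\sigma]-\varepsilon(\lambda).\tag{16}$$
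If $\sigma$ is also simple, then $\mathfrak P_\tau(P)\subset\mathfrak P_\sigma(P)$, so the left side is at most $E^P[V_\sigma]$. In that case
$$E^P[V_\tau-V_\sigma]\le\lambda E^P[B_\tau-B_\sigma]+\varepsilon(\lambda).\tag{17}$$

*Step 3: crossings.* Choose real, $\mathcal F_t$-measurable $P$-versions of the $V_t$, $t\in D$. Let $I\subset D$ be finite. With $\tau_0=0$ and $\min\emptyset=\infty$, define the simple times
$$\sigma_k=\min\{t\in I:t\ge\tau_{k-1},\ V_t\le a\},\qquad\tau_k=\min\{t\in I:t\ge\sigma_k,\ V_t\ge b\}.$$
Let $\mathcal U_I$ be the number of $k\geq1$ with $\tau_k<\infty$. At most one $k$ has $\sigma_k<\infty=\tau_k$, and for it $V_{\tau_k}-V_{\sigma_k}\ge\xi-a$. Therefore
$$\sum_{k=1}^n(V_{\tau_k}-V_{\sigma_k})\ge(b-a)(\mathcal U_I\wedge n)-(\xi-a)^-.$$
The intervals $(\sigma_k,\tau_k]$ are disjoint, so $\sum_k(B_{\tau_k}-B_{\sigma_k})\le1$. Summing (17) over $k\le n$ and letting $I\uparrow D$ proves (11).

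Divide (11) by $n$, let $n\to\infty$, and then let $\lambda\to\infty$. This gives $P(\mathcal U_a^b=\infty)=0$. Stopping at the first $t\in I$ with $|V_t|>\lambda$ and using (15) gives $P(\sup_D|V|>\lambda)\le\varepsilon(0)/\lambda$.

Let $\Omega_0$ be the set on which the original $V$ is bounded on $D$ and $\mathcal U_a^b<\infty$ for all rational $a<b$. Its complement is polar. On $\Omega_0$, all one-sided limits along $D$ exist, including the left limit at $\infty$. For $t<\infty$, let $Y_t$ be the right limit on $\Omega_0$, and $0$ elsewhere. Then $Y$ is càdlàg and $\mathbb G_+$-adapted.

*Step 4: reduction to $\mathbb F_+$-stopping times.* For $Q\in\mathfrak P$, the filtration $\mathbb G_+$ is contained in the usual augmentation of $\mathbb F$ under $R=(P+Q)/2$. By [DM, IV.59], every $\mathbb G_+$-stopping time is $R$-a.s. equal to an $\mathbb F_+$-stopping time. Also, for an $\mathbb F_+$-stopping time $\tau$, the fields $\mathcal G_{\tau+}$ and $\mathcal F_{\tau+}$ agree up to $R$-null sets. So $P=Q$ on one of them if and only if $P=Q$ on the other.

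If $\tau=\tau'$ $P$-a.s., then $\mathfrak P_{\tau+}(P)=\mathfrak P_{\tau'+}(P)$. Indeed, $\{\tau=\tau'\}$ belongs to both $\mathcal G_{\tau+}$ and $\mathcal G_{\tau'+}$, and the two fields have the same trace on it. We may therefore assume that $\tau$ is an $\mathbb F_+$-stopping time.

*Step 5: identification of $Y_\tau$.* Take finite sets $I_n\uparrow D$ and put $\tau_n=\min\{t\in I_n:t>\tau\}$. These times are simple, they decrease to $\tau$, and $\mathcal F_{\tau+}\subset\mathcal F_{\tau_n}$. By Step 3 and (15), $V_{\tau_n}\to Y_\tau$ in $L^1(Q)$ for every $Q\in\mathfrak P$.

For $G\in\mathcal F_{\tau+}$, Step 1 and (H3) give
$$E^Q[\mathbf 1_GV_{\tau_n}]\ge E^Q[\mathbf 1_Gy^Q_{\tau_n}]\longrightarrow E^Q[\mathbf 1_Gy^Q_\tau].$$
Hence $y^Q_\tau\le Y_\tau$ $Q$-a.s. If $Q\in\mathfrak P_{\tau+}(P)$, the same holds $P$-a.s.

Let $\mathfrak Q=\bigcup_n\mathfrak P_{\tau_n}(P)$. This is an increasing union contained in $\mathfrak P_{\tau+}(P)$. Apply (16) to the pair $\tau\le\tau_n$, let $n\to\infty$, and then let $\lambda\to\infty$. We obtain
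$$\sup_{Q\in\mathfrak Q}E^P[y^Q_\tau]\ge E^P[Y_\tau].$$
So there are $Q_m\in\mathfrak Q$ with $y_\tau^{Q_m}\to Y_\tau$ in $L^1(P)$.

Any two elements of $\mathfrak Q$ lie in a common $\mathfrak P_{\tau_n}(P)$, and $\mathcal F_{\tau+}\subset\mathcal F_{\tau_n}$. By (13) and (H2), the family $\{y^Q_\tau:Q\in\mathfrak Q\}$ is therefore closed under pairwise maxima. Choose $P_m\in\mathfrak Q$ with
$$y^{P_m}_\tau=\max(y^P_\tau,y^{Q_1}_\tau,\dots,y^{Q_m}_\tau).$$
This proves (12) and (7). ∎

## 4. Proof of Theorem 1(a)–(d)

We return to the setting of Section 1.

**Lemma 3 (locality).** *Let $\sigma\le\tau\le T$ be $\mathbb F_+$-stopping times and $G\in\mathcal F_{\sigma+}$. Suppose $P,Q\in\mathfrak P$ satisfy $P|_G=Q|_G$ on $\mathcal F_{\tau+}$. Then, for $\zeta\in L^2_\tau(P)\cap L^2_\tau(Q)$,*
$$\mathcal Y^P_\sigma(\tau,\zeta)=\mathcal Y^Q_\sigma(\tau,\zeta)\qquad\text{a.s. on }G.$$

**Proof.** Put $H=\mathbf 1_G\mathbf 1_{(\sigma,\tau]}$. For a right-continuous $\mathbb F_+$-adapted $L$, the process $H\cdot L=\mathbf 1_G(L^\tau-L^\sigma)$ is $\mathcal F_{\tau+}$-measurable and vanishes off $G$. Its expectations at stopping times are thus the same under $P$ and $Q$. After localisation, it is a $P$-local martingale if and only if it is a $Q$-local martingale. Quadratic variations of such processes also agree, being limits in probability.

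Uniqueness of canonical decompositions and compensators now shows that $H\cdot X$ has the same characteristics and the same continuous martingale part under both laws. Thus $f^P=f^Q$ holds $P\otimes dC$-a.e. on $\{H=1\}$.

The terms of (1) are characterised by martingale properties, brackets and jumps. So, if $M$ is the martingale part of the $Q$-solution, then $H\cdot M$ has the same decomposition (1) under $P$ and $Q$.

On $[\sigma,\tau]$, take the $Q$-solution on $G$ and the $P$-solution on $G^c$. By the above, this solves the $P$-equation on $[\sigma,\tau]$, with the integrability in (F1). Uniqueness gives the claim. ∎

**Verification of (H1)–(H4).** Let $D$ be any countable dense set. Condition (H4) is (F2). For (H2), apply Lemma 3 to $\sigma\wedge T\le T$ and $G\cap\{\sigma\le T\}$. On $\{\sigma>T\}$ both sides equal $\xi$.

For (H1), consider the set $\{\omega:Q^{t,\omega}\notin\mathfrak P(t,\omega)\}$. It is $Q$-null by (A). It belongs to $\mathcal F_t^*$, because the graph of $\mathfrak P(t,\cdot)$ is analytic and $\omega\mapsto(\omega_{\cdot\wedge t},Q^{t,\omega})$ is $\mathcal F_t$-measurable. It is therefore contained in a $Q$-null set of $\mathcal F_t$, and its intersection with $G$ is $P$-null. So (A) allows us to paste $P$ with the kernel $\mathbf 1_GQ^{t,\cdot}+\mathbf 1_{G^c}P^{t,\cdot}$. The result is $Q|_G+P|_{G^c}$.

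For (H3), let $\gamma^P$ be $g^P$ evaluated along the solution with terminal data $(T,\xi)$. Applying (3) with $(\zeta',g')=(0,0)$, and then (2), gives
$$\Gamma_\sigma|y^P_\sigma|^2\le c\,E^P[\Xi^P_\sigma\mid\mathcal F_{\sigma+}],\qquad E^P\int_0^T\Gamma|\gamma^P|^2dA\le c\kappa.\tag{18}$$
Put $B=1-1/\Gamma$, so that $dB=\beta\Gamma^{-1}dA$, and put $h^P=\Gamma\gamma^P/\beta$. Then $h^PdB=\gamma^PdA$ and $E^P\int|h^P|^2dB\le c\kappa$. Since $(x-\lambda)^+\le x^2/(4\lambda)$, condition (H3) holds with $\varepsilon(\lambda)\le c\kappa/\lambda$.

**Proof of (a).** Apply Theorem 2 with $D=\mathbb D$. By (4), $V_s=\xi$ quasi-surely on $\{T\le s\}$. Redefining $Y_t=\xi$ for $t\ge T$ therefore changes $Y$ only on a polar set. Applying Theorem 2 to $D\cup\mathbb D$ shows that every $D$ gives the same limit. Optimising over $\lambda$ in (11) gives (6).

Suppose $P(V_t\ne Y_t)>0$ for uncountably many $t$. Then there are $\eta>0$ and a bounded, strictly monotone sequence $(t_n)$ with $E^P[|V_{t_n}-Y_{t_n}|\wedge1]\ge\eta$. Take $D=\mathbb D\cup\{t_n:n\geq1\}$. Both $V_{t_n}$ and $Y_{t_n}$ converge a.s. to the same one-sided limit of $V$ along $D$. This is a contradiction.

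**Proof of (b).** Formula (7) is part of Theorem 2. By (12),
$$E^P[y^P_0]\le E^P[Y_0]=\lim_mE^{P_m}[y^{P_m}_0]\le V_0.$$
Taking the supremum over $P$ gives the identity for $V_0$.

**Proof of (c).** The bound $\sup_t\Gamma_t^{1/2}|Y_t|\le V^*$ follows from (a) and the right-continuity of $\Gamma$. By (12), (18) and Fatou's lemma,
$$E^P[\Gamma_\tau Y_\tau^2]\le\liminf_mE^{P_m}[\Gamma_\tau|y^{P_m}_\tau|^2]\le c\kappa.$$
Using (14) in place of (12), together with Jensen's inequality, gives $E^P[\Gamma_\tau V_\tau^2]\le c\kappa$ for simple $\tau$. Apply this to the first $t$ in a finite set $I\subset\mathbb D$ with $\Gamma_t^{1/2}|V_t|>\lambda$, and let $I\uparrow\mathbb D$. This proves (8).

Finally, (4) and (18) give
$$\Gamma_sV_s^2\le c\operatorname*{ess\,sup}_{Q\in\mathfrak P_s(P)}E^Q[\Xi^Q_s\mid\mathcal F_s].$$
Also $E^P[\Gamma_T\xi^2]\le\kappa\le\phi$. This proves (9).

**Proof of (d).** We may take $\sigma\le\tau\le T$ to be $\mathbb F_+$-stopping times. Let $P_m$ be as in (12), and put $\zeta_m=y^{P_m}_\tau$. Since $P_m=P$ on $\mathcal F_{\tau+}$, we have $\zeta_m\in L^2_\tau(P)$ and $P_m\in\mathfrak P_{\sigma+}(P)$. By (7), the flow property, and Lemma 3 with $G=\Omega$,
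$$Y_\sigma\ge y^{P_m}_\sigma=\mathcal Y^{P_m}_\sigma(\tau,\zeta_m)=\mathcal Y^P_\sigma(\tau,\zeta_m)\qquad P\text{-a.s.}$$
We have $0\le Y_\tau-\zeta_m\le Y_\tau-y^P_\tau$, and the upper bound lies in $L^2_\tau(P)$ by (c). Dominated convergence gives $E^P[\Gamma_\tau|Y_\tau-\zeta_m|^2]\to0$. By (3), $\mathcal Y^P_\sigma(\tau,\zeta_m)\to\mathcal Y^P_\sigma(\tau,Y_\tau)$ in $L^2(P)$. This proves (10). ∎

## 5. Proof of Theorem 1(e)

As in [BPT, PRS2], we solve a BSDE reflected on $Y$ and show that its solution is $Y$. The identification needs only stability. The weighted estimates follow the method of [PR].

Fix $P$, work in the augmented filtration, and drop $P$ from the notation. We use the following fact twice. Let $\ell=m-k$, where $m$ is a square-integrable martingale and $k$ is predictable with square-integrable variation. For bounded predictable $w\ge0$,
$$E\int w\,d[\ell]\ge E\int w\,d\langle m\rangle.\tag{19}$$
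Indeed, the cross term $\int w\,d[m,k]=\int w\,\Delta k\,dm$ is an $H^1$-martingale.

*Step 1: localisation.* Put
$$S=S_n=n\wedge T\wedge\inf\{t:|Y_t|+A_t>n\}.$$
Then $A_S\le n+1$. Also $\sup_{t\le S}|Y_t|\le n+|Y_S|$, which is in $L^2$ by (8).

Since $\Phi<1$, we can choose $\vartheta$ so large that
$$\vartheta\ge1+\vartheta\Phi\qquad\text{and}\qquad q:=\Phi+2\eta+\eta^2<1,\quad\text{where }\eta=\frac{2\sqrt{1+\vartheta\Phi}}{\vartheta}.$$
The weight $w=\mathcal E(\vartheta A)$ is bounded on $[0,S]$. Let $\mathbb H$ be the Hilbert space of progressive processes with $\|\gamma\|_w^2:=E\int_0^Sw\gamma^2dA<\infty$.

For $\gamma\in\mathbb H$, define on $[0,S]$
$$R_t=\operatorname*{ess\,sup}_{t\le\tau\le S}E\Big[Y_\tau+\int_t^\tau\gamma\,dA\,\Big|\,\mathcal F_{t+}\Big].$$
We use the classical properties of the Snell envelope of a càdlàg reward with square-integrable supremum [EK, Chapter II]. The process $R$ is càdlàg, $\sup|R|\in L^2$, $R\ge Y$ and $R_S=Y_S$. Moreover,
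$$dR=-\gamma\,dA+dM-dK,\qquad\int_0^S(R_--Y_-)\,dK=0.\tag{20}$$
Here $M$ is a square-integrable martingale and $K$ is predictable and non-decreasing with $K_S\in L^2$. Both are null at $0$. Define $\Psi(\gamma)=g[R,M]$. It belongs to $\mathbb H$ by (2).

*Step 2: $\Psi$ is a contraction.* Take two inputs, with associated triples $(R,M,K)$ and $(R',M',K')$. Write $\gamma$ for the difference of the inputs, and put $x=R-R'$, $m=M-M'$, $k=K-K'$ and $\ell=m-k$.

Put $F_t=\int_t^S|\gamma|\,dA$ and $v=\mathcal E(\vartheta A/2)$. Direct computation gives
$$d(1/v)=-\frac{\vartheta}{2v}\,dA,\qquad d(w/v)=\frac{\vartheta}{2(1+\vartheta\Delta A)}\,\frac wv\,dA.$$
The first identity with the Cauchy–Schwarz inequality, and the second identity, give
$$F_t^2\le\frac{2}{\vartheta v_t}\int_t^Sv\gamma^2dA,\qquad\int_0^s\frac wv\,dA\le\frac{2(1+\vartheta\Phi)}{\vartheta}\,\frac{w_s}{v_s}.$$
By Fubini's theorem, $\int_0^SwF^2dA\le\eta^2\int_0^Sw\gamma^2dA$. The definition of $R$ gives $|x_\sigma|\le E[F_\sigma\mid\mathcal F_{\sigma+}]$ for all stopping times $\sigma\le S$. Jensen's inequality and optional projection yield
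$$\|x\|_w\le\eta\|\gamma\|_w.\tag{21}$$

Since $dx=-\gamma\,dA+d\ell$, Itô's formula gives
$$d(x^2)=2x_-\,d\ell+d[\ell]-2x\gamma\,dA-\gamma^2\Delta A\,dA.$$
Also $d(wx^2)=w\,d(x^2)+x_-^2\,dw$. By the choice of $\vartheta$, we have $dw=\vartheta w_-\,dA\ge w\,dA$. By (20),
$$x_-\,dk=(Y_--R'_-)\,dK+(Y_--R_-)\,dK'\le0.$$
The process $\int wx_-\,dm$ is an $H^1$-martingale, and $x_S=0$. Integrate $d(wx^2)$ over $(0,S]$, take expectations, and use (19). This gives
$$\|x_-\|_w^2+E\int_0^Sw\,d\langle m\rangle\le2\|x\|_w\|\gamma\|_w+\Phi\|\gamma\|_w^2.$$
Together with (2) and (21), we get $\|\delta\Psi\|_w^2\le q\|\gamma\|_w^2$. So $\Psi$ has a fixed point. From now on, $(R,M,K)$ is the triple associated with it.

*Step 3: $R=Y$.* Fix a stopping time $\sigma\le S$ and $\epsilon>0$. Put
$$\tau=\inf\{t\ge\sigma:R_t\le Y_t+\epsilon\}\le S.$$
On $(\sigma,\tau]$ we have $R_--Y_-\ge\epsilon$, so $K_\tau=K_\sigma$ by (20). Thus $R$ solves the BSDE on $[\sigma,\tau]$, and $R_\sigma=\mathcal Y_\sigma(\tau,R_\tau)$.

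By right-continuity, $0\le R_\tau-Y_\tau\le\epsilon$. Also $\Gamma_S\le e^{\beta(n+1)}$. By (3) and then (10),
$$R_\sigma\le\mathcal Y_\sigma(\tau,Y_\tau)+c\,e^{\beta(n+1)/2}\epsilon\le Y_\sigma+c\,e^{\beta(n+1)/2}\epsilon.$$
Letting $\epsilon\to0$ gives $R=Y$. So (20) is the required decomposition on $[0,S_n]$.

*Step 4: uniqueness and gluing.* Take two decompositions of $Y$, and localise so that their martingale and increasing parts are square-integrable. Let $m,k,\gamma$ be the differences of their martingale parts, increasing parts and generators. Then $\ell=m-k=\int\gamma\,dA$, and $\gamma^2dA\le d\langle m\rangle$ by (2). By (19),
$$E\langle m\rangle_\infty\le E[\ell]_\infty=E\int\gamma^2\Delta A\,dA\le\Phi\,E\langle m\rangle_\infty.$$
Hence $m=0$, then $\gamma=0$, and so $k=0$.

The decompositions on the intervals $[0,S_n]$ are therefore consistent. For each finite $t$, we have $S_n\ge t\wedge T$ for all large $n$. They glue to give (e). ∎

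## 6. Proof of Theorem 1(f)

The next lemma combines a truncation with the linearisation in [PRS, Proposition D.5]. For Poisson jumps, the non-strict bound $\ge-1$ appears in [QS].

**Lemma 4.** *Assume (M). If $\zeta\ge\zeta'$ in $L^2_\tau(P)$, then $\mathcal Y^P_\sigma(\tau,\zeta)\ge\mathcal Y^P_\sigma(\tau,\zeta')$ for all $\sigma\le\tau$.*

**Proof.** By (3) and dominated convergence, the solutions with generator $f^n=\mathbf 1_{\{A\le n\}}f^P$ converge to those with generator $f^P$. So it suffices to treat $f^n$.

Let $(x,m)$ be the difference of the two solutions. Let $\rho$ be given by (M) for their jump integrands and the $(y,Z)$-components of the second solution. With $H=\mathbf 1_{(\sigma,\tau]}\mathbf 1_{\{A\le n\}}$ and $0/0=0$, put
$$\lambda=-H\operatorname{sgn}x,\qquad\bar\lambda=-H\operatorname{sgn}x_-,\qquad L=-\frac{H\alpha\,\delta Z}{(\delta Z^\top\mathsf a\,\delta Z)^{1/2}}\cdot X^{c,P}+(H\rho)*\tilde\mu^P.$$
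By the Lipschitz condition and (5), there is an adapted non-decreasing $k$ such that, on $(\sigma,\tau]$,
$$dx+\lambda x\,dA+\bar\lambda x_-\,dA=dm-d\langle L,m\rangle-dk.$$
The processes $e_1=\mathcal E(\int\lambda\,dA)$ and $e_2=1/\mathcal E(-\int\bar\lambda\,dA)$ are positive and bounded, because $\int H\,dA\le n$ and $\Phi<1$. The product rule gives
$$d(e_1e_2x)=e_{1,-}\,e_2\,(dm-d\langle L,m\rangle-dk).$$
We have $\langle L\rangle\le2n$ and $\Delta L\ge-1$, so $\mathcal E(L)$ is a nonnegative square-integrable martingale. By the product rule again, $\mathcal E(L)e_1e_2x$ is a local supermartingale on $[\sigma,\tau]$. Its supremum in absolute value is integrable. Therefore
$$x_\sigma\ge E^P\big[(\mathcal E(L)e_1e_2)_\tau(\zeta-\zeta')\mid\mathcal F_{\sigma+}\big]\ge0.\qquad∎$$

Now let $Q\in\mathfrak P_{\sigma+}(P)$. Apply the flow property, Lemma 4 and (10) under $Q$:
$$y^Q_\sigma=\mathcal Y^Q_\sigma(\tau,y^Q_\tau)\le\mathcal Y^Q_\sigma(\tau,Y_\tau)\le Y_\sigma.$$
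All terms are $\mathcal G_{\sigma+}$-measurable, so these relations also hold $P$-a.s. Taking the essential supremum and using (7) proves (f). ∎

## 7. Sharpness

In Examples 1–3 we take $d=1$, $C_t=t$, $\Phi=0$, $\beta=7$, and constant $\alpha$. Each $\mathfrak P(s,\omega)$ consists of all laws whose differential characteristics lie in a fixed Borel set $\Theta$. Such families satisfy (A) by [NN, Theorem 2.1].

**Example 1: the strong $L^2$ bound fails under (A) and (B).** Let $\Theta=\{0\}\times[0,\infty)\times\{0\}$, $T=1$ and $f=0$. Put $\xi=\sqrt{1+X_1}$ on $\{\inf_{t\le1}X_t\ge-1\}$, and $\xi=0$ elsewhere.

Under each law, $1+X$ stopped on leaving $[0,\infty)$ is a nonnegative continuous local martingale. So $E^P[\xi^2]\le1$, and after a shift by $(s,\omega)$ the bound is $(1+\omega_{s\wedge1})^+$. Thus (B) holds. Jensen's inequality and the choice of zero volatility give
$$V_s=\sqrt{1+X_s}\quad\text{on }\{\inf\nolimits_{t\le s}X_t\ge-1\},\qquad s\le1.$$
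Let $P\in\mathfrak P$ be the law under which $1+X$ is the reciprocal of a three-dimensional Bessel process started at $1$. Then $Y^2=1+X$ is a strict local martingale on $[0,1]$, so $E^P[\sup_{t\le1}Y_t^2]=\infty$. In particular, (C5) fails here, while Theorem 1 applies.

For the next two examples, take a truncation function vanishing at $1$, and $\Theta=[0,1]\times\{0\}\times\{\delta_1\}$. Let $\Pi$ count the jumps of $X$ of size $1$. Under each law, $\Pi$ is a standard Poisson process and $X=\Pi+\int\mathsf b\,dt$ with $0\le\mathsf b\le1$.

**Example 2: the Bellman equality fails without (M).** We use the standard generator for which comparison fails [BBP]. Let $T=2$ and $f=-2u(1)\mathbf 1_{\{t\le1,\ \mathsf k=\delta_1\}}$, and put
$$\xi=\mathbf 1_{\{\Pi_1\text{ odd}\}}\big((X_2-X_1-\Pi_2+\Pi_1)^+\wedge1\big).$$
Choosing $\mathsf b=1$ after time $1$ shows that $Y_1=\mathbf 1_{\{\Pi_1\text{ odd}\}}$. The BSDE is linear, and for $s\le 1$,
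$$\mathcal Y^P_s(1,\zeta)=e^{2(1-s)}E^P\big[(-1)^{\Pi_1-\Pi_s}\zeta\mid\mathcal F_{s+}\big].$$
So $y^P_s\le0$ on $\{\Pi_s=0\}$, with equality if $\mathsf b=0$ after time $1$. Hence $Y_0=0$. On the other hand, for every $P\in\mathfrak P$,
$$\mathcal Y^P_0(1,Y_1)=-e^2P(\Pi_1\text{ odd})=-\tfrac12(e^2-1)<0.$$
Thus (a)–(e) hold, but the equality in (f) does not.

**Example 3: the jump integrands cannot be aggregated.** This confirms a doubt expressed in the introduction of [PRS2]. Let $T=1$ and $f=0$, and let $\sigma$ be the first jump time of $\Pi$. Put
$$\xi=\mathbf 1_{\{\sigma<1\}}\Big(\big(\limsup_n\,n(X_{\sigma+1/n}-X_\sigma)\big)^+\wedge1\Big).$$
The choice $\mathsf b=1$ is optimal. So $Y_t=1-e^{t-1}$ for $t<\sigma\wedge1$, and $Y_t=\xi$ for $t\ge\sigma\wedge1$.

For $i\in\{0,1\}$, let $P_i$ be the law with $\mathsf b_t=i\,\mathbf 1_{\{t>\sigma\}}$. Under $P_i$ we have $\xi=i\,\mathbf 1_{\{\sigma<1\}}$. The jump integrand of $M^{P_i}$ is therefore
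$$U^{P_i}_t(1)=i-1+e^{t-1}\qquad P_i\otimes dt\text{-a.e. on }(0,\sigma\wedge1].$$
The laws $P_0$ and $P_1$ agree on $\mathcal F_\sigma$. So $P_0\otimes dt$ and $P_1\otimes dt$ are the same nonzero measure on the predictable subsets of $(0,\sigma\wedge1]$. No predictable function can be a version of both integrands.

**Example 4: (H3) cannot be weakened to an $L^1$ bound.** Let $\mathfrak P$ consist of the Dirac masses at the paths $t\mapsto n(t-1)^+$, $n\ge1$. Take $\xi=0$, $B_t=t\wedge1$ and $D=\mathbb D$. Let $y^n$ be the tent function of height $1$ on $[2^{-n},2^{1-n}]$, and let $h^n$ be minus its derivative.

Then (H1), (H2), (H4) and the representation in (H3) hold, with $\int|h^n|\,dB=2$ for all $n$. But $V=\sup_ny^n$ has no right limit at $0$.

## References

- **[BBP]** G. Barles, R. Buckdahn, É. Pardoux, Backward stochastic differential equations and integral-partial differential equations, *Stochastics Stochastics Rep.* 60 (1997).
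- **[BPT]** B. Bouchard, D. Possamaï, X. Tan, A general Doob–Meyer–Mertens decomposition for $g$-supermartingale systems, *Electron. J. Probab.* 21 (2016).
- **[DM]** C. Dellacherie, P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.
- **[DMZ]** L. Denis, A. Matoussi, C. Zhou, Second order BSDEs with jumps by measurable selection argument, preprint, 2024.
- **[DQS]** R. Dumitrescu, M.-C. Quenez, A. Sulem, Generalized Dynkin games and doubly reflected BSDEs with jumps, *Electron. J. Probab.* 21 (2016).
- **[EK]** N. El Karoui, Les aspects probabilistes du contrôle stochastique, *Lecture Notes in Math.* 876, Springer, 1981.
- **[ES]** G. A. Edgar, L. Sucheston, Amarts: a class of asymptotic martingales. B. Continuous parameter, *J. Multivariate Anal.* 6 (1976).
- **[KPZ]** N. Kazi-Tani, D. Possamaï, C. Zhou, Second order BSDEs with jumps: existence and probabilistic representation for fully-nonlinear PIDEs, *Electron. J. Probab.* 20 (2015).
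- **[NN]** A. Neufeld, M. Nutz, Nonlinear Lévy processes and their characteristics, *Trans. Amer. Math. Soc.* 369 (2017).
- **[NS]** M. Nutz, H. M. Soner, Superhedging and dynamic risk measures under volatility uncertainty, *SIAM J. Control Optim.* 50 (2012).
- **[Pe]** S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type, *Probab. Theory Related Fields* 113 (1999).
- **[PR]** D. Possamaï, M. Rodrigues, Reflections on BSDEs, *Electron. J. Probab.* 29 (2024).
- **[PRS]** D. Possamaï, M. Rodrigues, A. Saplaouras, Aggregation of value processes for semi-martingale BSDEs with jumps, arXiv:2609.25126 (2026).
- **[PRS2]** D. Possamaï, M. Rodrigues, A. Saplaouras, Mind the jumps: well-posedness of semi-martingale 2BSDEs, arXiv:2507.01767, version of September 2026.
- **[PTZ]** D. Possamaï, X. Tan, C. Zhou, Stochastic control for a class of nonlinear kernels and applications, *Ann. Probab.* 46 (2018).
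- **[QS]** M.-C. Quenez, A. Sulem, BSDEs with jumps, optimization and applications to dynamic risk measures, *Stochastic Process. Appl.* 123 (2013).
- **[STZ]** H. M. Soner, N. Touzi, J. Zhang, Dual formulation of second order target problems, *Ann. Appl. Probab.* 23 (2013).
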